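# Weighted and weak-type estimates for the Bergman projection on arbitrary simply connected domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Green and Wagner characterized the bounded uniform domains whose Bergman projection satisfies weighted $L^p$ estimates. We remove the uniformity assumption for both of their weight classes, and the two answers turn out to differ. We also characterize weak type $(p,p)$ on every simply connected domain for $1\le p<\infty$. Finally, we show that the optimal weighted weak $(1,1)$ bound is $[\sigma]\log(e+[\sigma])$, which proves a conjecture of Chen, Nieraeth, Stockdale and Wagner.

## 1. Introduction

### Notation

Let $\Omega\subsetneq\mathbb C$ be simply connected, let $\psi:\mathbb D\to\Omega$ be conformal, and let $\varphi=\psi^{-1}$. Write $K$ for the Bergman kernel, $\Pi$ for the Bergman projection, and $\Pi^+$ for the operator with kernel $|K|$. Bounds for $\Pi$ are understood on bounded functions with compact support in $\Omega$. Weights are locally integrable and positive almost everywhere, and $\langle f\rangle_E$ is the area average of $f$ over $E$.

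Let $d(z)=\operatorname{dist}(z,\partial\Omega)$ and $\delta=(1-|\varphi|^2)/|\varphi'|$. Let $\rho$ be the hyperbolic distance, with length element $2|dz|/\delta$. For an open arc $I\subset\mathbb T$ of normalized length $|I|$, put
$$Q_I=\{\tau\xi:\xi\in I,\ 1-|I|<\tau<1\},\qquad Q_{\mathbb T}=\mathbb D .$$
For $z\in\Omega$ and $\lambda\ge1$, let $U(z,\lambda)$ be the component of $D(z,\lambda\delta(z))\cap\Omega$ containing $z$.

For $1\le r<p<r'$, set $s=(r'/p)'$ and $t=r/(p-r)$. We define four weight classes by the finiteness of
$$[\sigma]=\sup_U\Big(\frac1{m_U}\int_U\sigma^s\Big)^{1/s}\Big(\frac1{m_U}\int_U\sigma^{-t}\Big)^{1/t}.$$

| Class | Sets $U$ | $m_U$ |
|---|---|---|
| $\mathrm B_{p,r}(\Omega)$ | $\psi(Q_I)$ | area of $U$ |
| $\mathrm D_{p,r}(\Omega)$ | $D\cap\Omega$, with $D$ a disc centred on $\partial\Omega$ | area of $U$ |
| $\mathrm A_{p,r}(\mathbb C)$ | discs in $\mathbb C$ | area of $U$ |
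| $\mathcal I_{p,r}(\Omega)$ | $U(z,\lambda)$ | $\lambda^2\delta(z)^2$ |

We omit $r$ when $r=1$. We also allow $p=r=1$, with $s=1$ and second factor $\|\sigma^{-1}\|_{L^\infty(U)}$.

The first two classes are the classes $\mathrm B_{p/r}\cap\mathrm{RH}_s$ and $\mathrm D_{p/r}\cap\mathrm{RHD}_s$ of [GW], where $r$ is called $p_0$. The third is the Muckenhoupt class. Since $U(z,\lambda)$ lies in a disc of radius $2\lambda\delta(z)$ centred on $\partial\Omega$, the fourth class contains the second and third:
$$[\sigma]_{\mathcal I_{p,r}}\lesssim[\sigma]_{\mathrm D_{p,r}},\qquad [\sigma]_{\mathcal I_{p,r}}\lesssim[\sigma]_{\mathrm A_{p,r}}.\tag{1.1}$$

### Best previous results

* For bounded $\Omega$, Green and Wagner [GW, Theorems 2 and 5] proved that $\Pi$ is bounded on $L^p(\sigma)$ for all $\sigma\in\mathrm B_{p,r}(\Omega)$, provided $|\psi'|^2\in\mathrm B_q(\mathbb D)$ for every $q>r/(2-r)$. For *uniform* domains they proved the converse, and the same equivalence for $\mathrm D_{p,r}$ [GW, Theorems 3 and 7].
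* If $|\psi'|^2\in\mathrm B_1(\mathbb D)$, they proved weighted weak type $(1,1)$ with bound $C[\sigma]_{\mathrm B_1(\Omega)}^3$ [GW, Theorem 4].
* Chen, Nieraeth, Stockdale and Wagner [CNSW] obtained the bound $C[\sigma]_{\mathrm B_1}\log(e+[\sigma]_{\mathrm B_1})$ on the half-plane and the disc. They conjectured that it is sharp.
* Unweighted $L^p$ boundedness is equivalent to $|\psi'|^{2-p}\in\mathrm B_p(\mathbb D)$, by Békollé and Bonami [BB].
* Green, Stockdale, Sweeting and Wagner [GSSW] proved unweighted weak type $(1,1)$ when $|\psi'|\in\mathrm B_1(\mathbb D)$. They showed that weak type $(p,p)$ implies
$$\|\varphi'\|_{L^{p,\infty}(\psi(Q_I))}\|\varphi'\|_{L^{p'}(\psi(Q_I))}\lesssim|Q_I|,\tag{1.2}$$
and left open whether (1.2) is sufficient.

### New results

For $2\le q\le\infty$, consider the condition
$$\sup_{w\in\Omega}\ \delta(w)^{2-2/q}\,\|K(\cdot,w)\|_{L^q(\Omega)}<\infty.\tag{$K_q$}$$

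**Theorem 1.** *Let $1\le r<2$. For every simply connected $\Omega\subsetneq\mathbb C$, the following are equivalent.*

* (a) *$(K_q)$ holds for $2\le q<r'$.*
* (b) *$\Pi^+$ is bounded on $L^p(\sigma)$ for all $r<p<r'$ and $\sigma\in\mathcal I_{p,r}(\Omega)$.*
* (c) *$\Pi$ is bounded on $L^p(\sigma)$ for all $r<p<r'$ and $\sigma\in\mathrm D_{p,r}(\Omega)$.*
* (d) *$\Pi$ is bounded on $L^p(\sigma)$ for all $r<p<r'$ and $\sigma\in\mathrm A_{p,r}(\mathbb C)$.*
* (e) *$\Pi$ is bounded on unweighted $L^p(\Omega)$ for all $r<p<r'$.*

*For $r=1$ they are also equivalent to:*

* (f) *For every $\varepsilon>0$ there is $C_\varepsilon$ with $\log\frac{d(w)}{d(z)}\le(1+\varepsilon)\rho(z,w)+C_\varepsilon$ for all $z,w\in\Omega$.*

The main point is that unweighted bounds imply all the weighted ones. We claim no novelty for the unweighted equivalence (a)⇔(e); compare Hedenmalm [H].

**Theorem 2.** *Let $\Omega$ be bounded and simply connected, and let $1\le r<2$. The following are equivalent.*

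* (A) *$|\psi'|^2\in\mathrm B_q(\mathbb D)$ for all $q>r/(2-r)$.*
* (B) *$\Pi$ is bounded on $L^p(\sigma)$ for all $r<p<r'$ and $\sigma\in\mathrm B_{p,r}(\Omega)$.*
* (C) *$\Omega$ is a John domain and satisfies the conditions of Theorem 1.*

*The following are also equivalent.*

* (A₁) *$|\psi'|^2\in\mathrm B_1(\mathbb D)$.*
* (B₁) *$\Pi:L^1(\sigma)\to L^{1,\infty}(\sigma)$ is bounded for all $\sigma\in\mathrm B_1(\Omega)$.*
* (C₁) *$\Omega$ is a John domain and satisfies $(K_\infty)$.*

**Theorem 3.** *Let $1\le p<\infty$. On every simply connected $\Omega\subsetneq\mathbb C$, $\Pi$ is of weak type $(p,p)$ if and only if $(K_{\max(p,p')})$ holds. For $p>1$ this is equivalent to strong type $(p,p)$. For $p=1$ it is equivalent to each of the uniform estimates*
$$|K(z,w)|\le\frac{C}{|z-w|^2},\qquad\qquad\log\frac{d(w)}{d(z)}\le\rho(z,w)+C .$$

**Theorem 4.** (i) *If $(K_\infty)$ holds, then*
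$$\|\Pi^+\|_{L^1(\sigma)\to L^{1,\infty}(\sigma)}\le C_\Omega[\sigma]_{\mathcal I_1}\log(e+[\sigma]_{\mathcal I_1}),$$
$$\|\Pi^+\|_{L^p(\sigma)\to L^p(\sigma)}\le C_{\Omega,p}[\sigma]_{\mathcal I_p}^{\max(1,1/(p-1))}\qquad(1<p<\infty).$$

(ii) *There are absolute constants $c,C>0$ with the following property. For every simply connected $\Omega\subsetneq\mathbb C$ and every $n=4^m$ with $m\ge2$, there is a weight with $[\sigma]_{\mathrm A_1(\mathbb C)}\le Cn$ and*
$$\|\Pi\|_{L^1(\sigma)\to L^{1,\infty}(\sigma)}\ge cn\log n .$$

On the half-plane and the disc, $[\sigma]_{\mathrm B_1}\lesssim[\sigma]_{\mathrm A_1}$, so (ii) proves the conjecture of [CNSW]. By Lemma 5 below, (i) replaces the cube in [GW, Theorem 4] by $[\sigma]\log(e+[\sigma])$. In Section 4 we also show that (1.2) is sufficient for $p=1$, but not in general for $p>1$.

**Cusps.** Suppose $\Omega$ is bounded and has an exterior disc of a fixed radius $R$ at every boundary point. Let $D(c,R)$ be such a disc at a boundary point nearest to $z$. The Schwarz–Pick lemma for $\zeta\mapsto R/(\zeta-c)$ gives
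$$e^{\rho(z,w)}\ge \frac{R\,d(w)}{2d(z)(R+d(w))},$$
so $(K_\infty)$ holds. This applies to the cusp $\{x+iy:0<x<1,\ |y|<x^2\}$, which is not a John domain. On it all the $\mathrm D_p$ estimates hold, although the Green–Wagner condition (A) fails.

**A universal range.** Hedenmalm [H] showed that Brennan's conjecture implies (e) with $r=4/3$ for every $\Omega$. That conjecture is proved in the preprints [O, BIPS]. Granting those results, (b)–(d) hold with $r=4/3$ on every simply connected domain. Nothing below depends on them.

## 2. A factorization of the kernel

Koebe's theorems give
$$d\le\delta\le4d,\qquad|\log\delta(z)-\log\delta(w)|\le2\rho(z,w).\tag{2.1}$$
Put
$$F_w(z)=\frac{\delta(w)}{\delta(z)}e^{-\rho(z,w)},$$
so that $F_w(z)\le e^{\rho(z,w)}$. From the formula
$$K(z,w)=\frac{\varphi'(z)\overline{\varphi'(w)}}{\pi(1-\varphi(z)\overline{\varphi(w)})^2}$$
we obtain
$$|K(z,w)|=\frac1{\pi\delta(z)\delta(w)\cosh^2(\rho(z,w)/2)}\approx\frac{F_w(z)}{\delta(w)^2}.\tag{2.2}$$
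Thus $(K_q)$ says that $\|F_w\|_q\lesssim\delta(w)^{2/q}$.

For $n\ge1$, the ring $Z_n(w)=\{z:n-1\le\rho(z,w)<n\}$ has hyperbolic area comparable to $e^n$. Hence
$$\int_{Z_n(w)}F_w^2\approx e^{-n}\delta(w)^2.\tag{2.3}$$

Fix a maximal $1$-separated set $\Lambda$ in $(\Omega,\rho)$, and write $\delta_x=\delta(x)$. Partition $\Omega$ into Borel cells $T_x$, $x\in\Lambda$, each lying between the hyperbolic discs of radii $1/2$ and $1$ about $x$. A unit-speed geodesic has Euclidean speed $\delta/2$. So (2.1) shows that $|T_x|\approx\delta_x^2$, and that each point of $T_x$ is joined to $x$ by a geodesic of Euclidean length less than $2\delta_x$. In particular $T_x\subset U(x,2)$.

Writing $[x,z]$ for the geodesic segment, define
$$S_x=\{z:\delta\le e^4\delta_x\text{ on }[x,z]\},\qquad S_{x,n}=S_x\cap Z_n(x).$$
Then
$$S_{x,n}\subset U(x,e^4n),\qquad\sum_{x\in\Lambda}1_{S_{x,n}}\lesssim n^3.\tag{2.4}$$
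The inclusion follows by bounding the Euclidean length of $[x,z]$. For the overlap bound, fix $z$. By (2.1), the numbers $\delta_x$ with $z\in S_{x,n}$ occupy $O(n)$ dyadic ranges. In each range the disjoint cells $T_x$ lie in a disc of radius $O(n\delta_x)$ about $z$, so there are $O(n^2)$ of them.

**Lemma 1.** *For all $z,w\in\Omega$ there is $x\in\Lambda$ with $z,w\in S_x$ and $|K(z,w)|\lesssim\delta_x^{-2}F_x(z)F_x(w)$.*

*Proof.* Let $\zeta$ maximize $\delta$ on $[z,w]$, and let $\zeta\in T_x$. By convexity of the hyperbolic distance, every point of $[x,z]$ is within distance $1$ of $[\zeta,z]$. Hence $\delta\le e^2\delta(\zeta)\le e^4\delta_x$ on $[x,z]$, and likewise on $[x,w]$. Also $\rho(z,w)\ge\rho(z,x)+\rho(x,w)-2$. Now use (2.2). ∎

**Lemma 2.** *Let $1<p<\infty$ and $\sigma^*=\sigma^{1-p'}$. Suppose there are numbers $\sigma_x>0$ and $\eta>0$ such that, uniformly in $x$ and $n$,*
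$$\int_{S_{x,n}}F_x^p\sigma\lesssim e^{-\eta n}\delta_x^2\sigma_x,\qquad\int_{S_{x,n}}F_x^{p'}\sigma^*\lesssim e^{-\eta n}\delta_x^2\sigma_x^{1-p'}.\tag{2.5}$$
*Then $\Pi^+$ is bounded on $L^p(\sigma)$.*

*Proof.* For $f,g\ge0$, Lemma 1 and Hölder's inequality give
$$\begin{aligned}\int g\,\Pi^+f&\lesssim\sum_{n,k}\sum_x\delta_x^{-2}\int_{S_{x,n}}F_xf\int_{S_{x,k}}F_xg\\&\lesssim\sum_{n,k}e^{-\eta n/p'-\eta k/p}\sum_x\|f1_{S_{x,n}}\|_{L^p(\sigma)}\|g1_{S_{x,k}}\|_{L^{p'}(\sigma^*)}.\end{aligned}$$
By Hölder's inequality and (2.4), the inner sum is at most $Cn^{3/p}k^{3/p'}\|f\|_{L^p(\sigma)}\|g\|_{L^{p'}(\sigma^*)}$. The series in $n$ and $k$ converges. ∎

## 3. Proof of Theorem 1

The next lemma replaces the reverse Hölder inequality used in [GW]. Its first step is a mean porosity argument in the spirit of Koskela and Rohde [KR]. Its second step is the moment proof of the John–Nirenberg inequality.

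**Lemma 3.** *Let $\mu$ be a locally finite measure on $\Omega$ with $\mu(U(x,\lambda))\le C\lambda^N\mu(T_x)$ for all $x\in\Lambda$ and $\lambda\ge2$. Put*
$$E_{x,n}=\{z\in S_{x,n}:F_x(z)>e^{-n/2}\}.$$
*Then there is $\eta>0$ such that $\mu(E_{x,n})\lesssim e^{-\eta n}\mu(T_x)$, uniformly in $x$ and $n$.*

*Proof.* Put $V_y=U(y,20)$, and let
$$Y=\{y\in\Lambda:T_y\subset U(x,e^8n)\},\qquad\mathcal N=\sum_{y\in Y}1_{V_y}.$$

*Step 1: $\mathcal N\ge n/16-1$ on $E_{x,n}$.* Let $z\in E_{x,n}$, and let $\gamma:[0,\tau]\to\Omega$ be the unit-speed geodesic from $x$ to $z$. Then $n-1\le\tau<n$ and $\delta(z)\le e^{1-n/2}\delta_x$. Define
$$L(u)=\delta(z)+\frac12\int_u^\tau\delta(\gamma(u'))\,du',\qquad h=-\frac{L'}L=\frac{\delta\circ\gamma}{2L}.$$
By (2.1), $|(\delta\circ\gamma)'|\le2\,\delta\circ\gamma$, so $\delta\circ\gamma\le4L$. Therefore $h\le2$, and
$$\int_0^\tau h=\log\frac{L(0)}{\delta(z)}\ge\log\frac{\delta_x}{4\delta(z)}\ge\frac n2-3.$$
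It follows that $H=\{u:h(u)\ge1/4\}$ has measure at least $n/8-3/2$. The geodesic spends time at most $2$ in any cell, so $\gamma(H)$ meets at least $n/16-1$ cells.

Suppose $u\in H$ and $\gamma(u)\in T_y$. Then $L(u)\le2\delta(\gamma(u))\le2e^2\delta_y$. So $y$ is joined to $z$ by a curve of length at most $2\delta_y+L(u)<20\delta_y$, and $z\in V_y$. Also $\delta_y\le e^6\delta_x$, because $z\in S_x$. Hence every point of $T_y$ is joined to $x$ by a curve of length less than $e^8n\delta_x$, and $y\in Y$. This proves Step 1.

*Step 2: exponential integrability.* If $\delta_{y'}\le\delta_y$ and $V_{y'}$ meets $V_y$, then $T_{y'}\subset U(y,60)$. The cells are disjoint, so two applications of the hypothesis give a constant $A\ge1$ with
$$\sum_{y':\ \delta_{y'}\le\delta_y,\ V_{y'}\cap V_y\ne\emptyset}\mu(V_{y'})\le A\mu(V_y).$$
Expand $\mathcal N^k$ and order each $k$-tuple by decreasing $\delta_y$. Bound the measure of each nonempty intersection by that of its last set, and sum from the last index backwards. This gives
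$$\int\mathcal N^k\,d\mu\le k!\,A^{k-1}\sum_{y\in Y}\mu(V_y)\lesssim k!\,A^k\mu(U(x,e^8n)).$$
Summing the exponential series yields
$$\int_{U(x,e^8n)}e^{\mathcal N/(2A)}\,d\mu\lesssim n^N\mu(T_x).$$
Step 1 and Chebyshev's inequality finish the proof. ∎

*Proof of Theorem 1.* By (1.1), (b) implies (c) and (d). Each of these implies (e), on taking $\sigma=1$. For $D=D(w,d(w)/2)$, the mean value property gives $K(\cdot,w)=\Pi(1_D/|D|)$. So (e) implies (a).

Let $r=1$. Restricting the integral in $(K_q)$ to the hyperbolic unit disc about $z$ gives
$$(\delta(w)/\delta(z))^{1-2/q}\lesssim e^{\rho(z,w)},$$
so (a) implies (f). Conversely, (f) says that $F_w\lesssim_\varepsilon e^{\varepsilon\rho(\cdot,w)}$. Together with (2.3), this gives (a).

It remains to prove that (a) implies (b). For every $\varepsilon>0$,
$$\|F_x\|_{L^{r'}(Z_n(x))}\lesssim_\varepsilon e^{\varepsilon n}\delta_x^{2/r'}.\tag{3.1}$$
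For $r=1$ this is (f). For $r>1$, use $F_x^{r'}\le e^{n(r'-q)}F_x^q$ on $Z_n(x)$, with $q<r'$ close to $r'$.

Let $\sigma\in\mathcal I_{p,r}$. Put $\sigma_x=\exp\langle\log\sigma\rangle_{T_x}$ and $d\mu=\sigma^s\,dA$. Jensen's inequality gives $\int_{T_x}\sigma^{-t}\ge|T_x|\sigma_x^{-t}$ and $\mu(T_x)\ge|T_x|\sigma_x^s$. The definition of $\mathcal I_{p,r}$ then gives, for $\lambda\ge2$,
$$\mu(U(x,\lambda))\lesssim\lambda^{2+2s/t}\delta_x^2\sigma_x^s\lesssim\lambda^{2+2s/t}\mu(T_x).\tag{3.2}$$
So Lemma 3 applies, and $\mu(T_x)\approx\delta_x^2\sigma_x^s$. Since $p/r'+1/s=1$, Hölder's inequality and (3.1) give
$$\int_{E_{x,n}}F_x^p\sigma\le\|F_x\|^p_{L^{r'}(Z_n(x))}\,\mu(E_{x,n})^{1/s}\lesssim e^{(\varepsilon p-\eta/s)n}\delta_x^2\sigma_x .$$
Choose $\varepsilon<\eta/(ps)$. On the rest of $S_{x,n}$, Hölder's inequality, (2.4) and (3.2) give
$$\int_{S_{x,n}\setminus E_{x,n}}F_x^p\sigma\le e^{-pn/2}\int_{U(x,e^4n)}\sigma\lesssim e^{-pn/2}n^C\delta_x^2\sigma_x .$$
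This proves the first inequality in (2.5).

The exponents $s,t$ belonging to $(p',r)$ are $(p-1)t$ and $(p-1)s$. Hence $\sigma^*\in\mathcal I_{p',r}$, and its geometric mean on $T_x$ is $\sigma_x^{1-p'}$. The same argument therefore proves the second inequality in (2.5), and Lemma 2 gives (b). ∎

## 4. Weak type and quantitative bounds

The next lemma is standard for dyadic cubes. We follow the ideas of Moen [M] and of Domingo-Salazar, Lacey and Rey [DLR].

**Lemma 4.** *Let $(W_x)$ be a finite family of sets of finite positive area, any two nested or disjoint. Suppose they contain disjoint sets $T_x$ with $|T_x|\ge\theta|W_x|$. Put*
$$\mathcal Af=\sum_x\langle f\rangle_{W_x}1_{W_x},\qquad N=\sup_x\langle\sigma\rangle_{W_x}\langle\sigma^*\rangle_{W_x}^{p-1},$$
*where the last factor means $\|\sigma^{-1}\|_{L^\infty(W_x)}$ if $p=1$. Then*
$$\|\mathcal A\|_{L^p(\sigma)\to L^p(\sigma)}\lesssim_p\theta^{-\kappa}N^{\max(1,1/(p-1))}\qquad(p>1),$$
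*where $\kappa=\max(p/p',p'/p)$, and*
$$\|\mathcal A\|_{L^1(\sigma)\to L^{1,\infty}(\sigma)}\lesssim\theta^{-1}N\log(e+N/\theta)\qquad(p=1).$$

*Proof.* Let $p>1$. Drop the index $x$, and put $a=\sigma(W)/\sigma(T)\ge1$ and $b=\sigma^*(W)/\sigma^*(T)\ge1$. Since $\theta|W|\le\sigma(T)^{1/p}\sigma^*(T)^{1/p'}$, we have $a^{1/p}b^{1/p'}\le N^{1/p}/\theta$. Also $a^{1/p'}b^{1/p}\le(a^{1/p}b^{1/p'})^\kappa$. Hence
$$\frac{\sigma(W)\sigma^*(W)}{|W|}\le N^{1/p}\sigma(W)^{1/p'}\sigma^*(W)^{1/p}\le\theta^{-\kappa}N^{(1+\kappa)/p}\sigma(T)^{1/p'}\sigma^*(T)^{1/p}.$$
Let $M_\omega$ be the maximal operator of $\omega$-averages over the family. Since the $T_x$ are disjoint, Hölder's inequality gives, for $f,g\ge0$,
$$\int\mathcal A(f\sigma^*)\,g\sigma\le\theta^{-\kappa}N^{(1+\kappa)/p}\|M_{\sigma^*}f\|_{L^p(\sigma^*)}\|M_\sigma g\|_{L^{p'}(\sigma)}.$$
Doob's inequality finishes this case, as $(1+\kappa)/p=\max(1,1/(p-1))$.

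Let $p=1$ and $f\ge0$. Write $y\preceq x$ for the order given by inclusion, breaking ties between equal sets by a fixed enumeration. The union $O$ of the sets with $\langle f\rangle_{W_x}>1$ satisfies $\sigma(O)\le N\|f\|_{L^1(\sigma)}$. For $k\ge0$ put
$$\mathcal S_k=\{x:2^{-k-1}<\langle f\rangle_{W_x}\le2^{-k}\},\qquad g_k=2^{-k}\sum_{x\in\mathcal S_k}1_{W_x}.$$
Outside $O$ we have $\mathcal Af\le\sum_kg_k$.

Let $m=\lceil4/\theta\rceil$. For $x\in\mathcal S_k$, let $W_x'$ consist of the points of $W_x$ that lie in at most $m$ sets $W_y$ with $y\in\mathcal S_k$ and $y\preceq x$. The complement $W_x\setminus W_x'$ is a disjoint union of sets from $\mathcal S_k$. Its area is at most $|W_x|/(m\theta)\le|W_x|/4$. So $\int_{W_x'}f\ge2^{-k-2}|W_x|$. Each point lies in at most $m$ of the sets $W_x'$, and therefore
$$\|g_k\|_{L^1(\sigma)}\le X:=4mN\|f\|_{L^1(\sigma)}.$$
Since $\sigma(W_y)\le(N/\theta)\sigma(T_y)$, we also have
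$$\|g_k\|_{L^2(\sigma)}^2\le2\cdot4^{-k}\sum_{x\in\mathcal S_k}\sum_{y\preceq x}\sigma(W_y)\le2^{1-k}(N/\theta)X.$$
Use the first bound for $k<k_0:=\lceil\log_2(N/\theta)\rceil$ and the second for $k\ge k_0$. Chebyshev's inequality gives $\sigma\{\mathcal Af>2\}\lesssim(1+k_0)X$, and homogeneity finishes the proof. ∎

*Proof of Theorem 4(i).* By $(K_\infty)$, there is $M$ with $F_w(z)\le M$ for all $z,w$. Let $z\in S_x$, and let $\gamma$ be the unit-speed geodesic from $x$ to $z$. The inequality $F_{\gamma(u)}(z)\le M$ gives
$$\delta(\gamma(u))\le\delta_x\min\big(e^4,\ Me^{-u}/F_x(z)\big).$$
Let $j\ge1$ be the integer with $j-1\le\log(M/F_x(z))<j$. Integrating in $u$ shows that $z\in U(x,e^4j)$. Also $F_x(z)\le Me^{1-j}$.

Apply this to both points in Lemma 1 and take the larger $j$. For all $z,w$ we obtain $x$ and $j$ with
$$z,w\in U(x,e^4j),\qquad|K(z,w)|\lesssim M^2e^{-j}\delta_x^{-2}.\tag{4.1}$$

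Fix $j$. By the one-third trick, each disc $D(x,e^4j\delta_x)$ lies in an open square of comparable size from one of nine fixed dyadic grids. Intersect this square with $\Omega$, and let $W_x$ be the component containing $x$. Then
$$T_x\subset U(x,e^4j)\subset W_x\subset U(x,Cj).$$
Sets $W_x$ from the same grid are nested or disjoint. Their finite subfamilies satisfy Lemma 4 with $\theta\approx j^{-2}$ and $N\lesssim j^{2p}[\sigma]_{\mathcal I_p}$. By monotone convergence, the bounds of Lemma 4 hold for the operators $\mathcal A_{j,1},\dots,\mathcal A_{j,9}$ of the full families.

Since $\delta_x^{-2}\lesssim j^2/|W_x|$, (4.1) gives
$$\Pi^+|f|\lesssim M^2\sum_{j\ge1}j^2e^{-j}\sum_{i=1}^9\mathcal A_{j,i}|f|.$$
The norms of the $\mathcal A_{j,i}$ grow polynomially in $j$, so the bounds can be summed. In the weak-type case, split the level $\lambda$ into levels $c\lambda j^{-2}$. ∎

*Proof of Theorem 3.* **Sufficiency.** For $p=1$, use Theorem 4(i). For $p>1$, let $q=\max(p,p')$ and assume $(K_q)$. Fix $w$, and put
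$$m_n=\int_{\rho(\cdot,w)\ge n}F_w^q .$$
For $n\ge1$, take a maximal $1$-separated set $\{y_i\}$ on the circle $\rho(\cdot,w)=n-\frac12$. If $\rho(z,w)\ge n$, then $[w,z]$ passes within distance $1$ of some $y_i$, so $F_w(z)\le e^2F_w(y_i)F_{y_i}(z)$. The hyperbolic discs of radius $1/2$ about the $y_i$ are disjoint and lie in $Z_n(w)$. Hence $(K_q)$ gives
$$m_n\lesssim\sum_iF_w(y_i)^q\delta(y_i)^2\lesssim\int_{Z_n(w)}F_w^q=m_{n-1}-m_n .$$
Thus $m_n\lesssim e^{-\eta n}\delta(w)^2$ for some $\eta>0$. Since $q'\le2$, Hölder's inequality, (2.3) and (2.4) also give
$$\int_{S_{x,n}}F_x^{q'}\lesssim n^2e^{-nq'/2}\delta_x^2 .$$
By Lemma 2 with $\sigma=1$, $\Pi^+$ is bounded on $L^p$.

**Necessity for $p\le2$.** Let $h=\Pi f$ and $D=D(w,d(w)/2)$. Subharmonicity and Kolmogorov's inequality give
$$|h(w)|\le\langle|h|^{1/2}\rangle_D^2\lesssim\delta(w)^{-2/p}\|h\|_{p,\infty}\lesssim\delta(w)^{-2/p}\|f\|_p .$$
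By duality this is $(K_{p'})$.

**Necessity for $p>2$.** Fix $w$. Both the weak-type norm and $(K_p)$ are invariant under similarities, so we may assume $\psi(0)=w$ and $\psi'(0)=1$. Then $K(\cdot,w)=\varphi'/\pi$. Put
$$\Omega_n=\psi(\{|a|<1-2^{-n}\}),\qquad J_n=\int_{\Omega_n}|\varphi'|^p .$$
For $n\ge2$ and signs $\varepsilon_k=\pm1$, let
$$b(a)=\sum_{k=1}^{n-1}\varepsilon_k(a/|a|)^{2^k}\,1_{\{1-2^{-k}\le|a|<1-2^{-k-1}\}}.$$
Its Bergman projection on the disc is
$$\Pi_{\mathbb D}b(a)=\sum_{k=1}^{n-1}\varepsilon_kc_ka^{2^k},\qquad c_k=2(2^k+1)\int_{1-2^{-k}}^{1-2^{-k-1}}\tau^{2^k+1}\,d\tau\approx1 .$$
The function $f=(b\circ\varphi)\varphi'$ satisfies $\|f\|_p^p\le J_n$, and $h=\Pi f$ equals $((\Pi_{\mathbb D}b)\circ\varphi)\varphi'$.

Koebe's theorem gives $|\Omega_{2n}|\le e^{Cn}$, and $|h|\le e^{Cn}$ on $\Omega_{2n}$. Applying the weak-type bound at levels between $e^{-Cn}$ and $e^{Cn}$ gives
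$$\int_{\Omega_{2n}}|h|^p\lesssim1+n\|h\|_{p,\infty}^p\lesssim1+nJ_n .$$
Outside $\Omega_n$ we have $|\varphi|^{2^k}\gtrsim1$ for $k<n$. Averaging over the signs there gives
$$\mathbb E|h|^p\ge(\mathbb E|h|^2)^{p/2}\gtrsim n^{p/2}|\varphi'|^p .$$
Consequently
$$1+J_{2n}\le(1+Cn^{1-p/2})(1+J_n).$$
Since $p>2$, the product of these factors over $n=2,4,8,\dots$ converges. Also $J_2\lesssim1$. So $\int_\Omega|\varphi'|^p$ is bounded independently of $w$, which is $(K_p)$.

**The two forms of $(K_\infty)$.** The logarithmic estimate is a restatement of $F_w\lesssim1$. By (4.1), $(K_\infty)$ implies $|K(z,w)|\lesssim|z-w|^{-2}$. Conversely, this size estimate gives $|K(z,w)|\lesssim\delta(w)^{-2}$ when $|z-w|\ge d(w)/2$. For the remaining $z$, the same bound follows from (2.2). ∎

**The condition (1.2).** Let $p=1$. Given $z,w$, choose $Q_I$ containing $\varphi(z)$ and $\varphi(w)$ with $|Q_I|\approx|1-\varphi(z)\overline{\varphi(w)}|^2$. The first factor in (1.2) is at least $c|\varphi'(w)|\delta(w)^2$ by Koebe's theorem, and the second is at least $|\varphi'(z)|$. So (1.2) implies $(K_\infty)$, and hence weak type $(1,1)$.

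Now let $\psi(a)=(1-a)^{-\alpha}$ with $1<\alpha\le2$, and let $p=2\alpha/(\alpha+1)$. As observed in [GSSW, §1.1], (1.2) holds while strong type $(p,p)$ fails. By Theorem 3, weak type $(p,p)$ fails too.

## 5. Proof of Theorem 2

In this section $\Omega$ is bounded. Put $v=|\psi'|^2$ and $d\nu=v\,dA$, so that $\nu(E)=|\psi(E)|$. For an arc $I$ with midpoint $\xi_I$, put $a_I=(1-|I|)\xi_I$ and $\delta_I=\delta(\psi(a_I))$. Koebe's theorem gives $\delta_I^2\approx|I|^2v(a_I)\lesssim\nu(Q_I)$.

We use two classical results.

* $\Omega$ is a John domain if and only if $\operatorname{diam}\psi(Q_I)\lesssim\delta_I$ for all $I$ [P, Theorem 5.2].
* (Gehring–Hayman) The Euclidean diameter of $[z,w]$ is at most an absolute constant times that of any curve joining $z$ to $w$ in $\Omega$ [P, Theorem 4.20].

**Lemma 5.** *$\Omega$ is a John domain if and only if $\nu(Q_I)\lesssim\delta_I^2$ for all $I$. In that case $[\sigma]_{\mathcal I_{p,r}}\lesssim[\sigma]_{\mathrm B_{p,r}}$, including when $p=r=1$.*

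*Proof.* The diameter bound implies the area bound. Conversely, assume the area bound. Fix $\xi\in\mathbb T$, and put
$$g(u)=\delta(\psi(\xi\tanh(u/2))),\qquad H(u)=\int_u^\infty g^2 .$$
If $a_I=\xi\tanh(u/2)$, Koebe's theorem gives
$$H(u)\lesssim\nu(Q_I)\lesssim g(u)^2=-H'(u).$$
So $H(u+k)\le e^{-ck}H(u)$, and
$$\int_u^\infty g\le\sum_{k\ge0}H(u+k)^{1/2}\lesssim g(u).$$
Hence every radial segment of any box $Q_I$ has an image of length $\lesssim\delta_I$. So does the inner side of $Q_I$, by Koebe's theorem. This proves the diameter bound.

Now let $U=U(z,\lambda)$, $R=\lambda\delta(z)$ and $a=\varphi(z)$. Put $\ell=\sup_{b\in\varphi(U)}|1-\bar ab|$, and choose $I$ with $\varphi(U)\subset Q_I$ and $|I|\approx\ell$. Pick $b\in\varphi(U)$ with $|1-\bar ab|\ge\ell/2$.

The geodesic $[a,b]$ in $\mathbb D$ contains a point $c$ with $1-|c|\gtrsim\ell$ and $|c-a|\le\ell$. This point is at bounded hyperbolic distance from $a_I$. By the Gehring–Hayman theorem, $|\psi(c)-z|\lesssim R$. Therefore $\delta_I\approx d(\psi(c))\lesssim R$. Thus $U\subset\psi(Q_I)$ and $|\psi(Q_I)|\lesssim R^2$, which proves the last assertion. ∎

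The test weights in the next lemma are of Coifman–Rochberg type, as in [GW, §4]. No uniformity in the operator norms is assumed.

**Lemma 6.** *Let $\theta>0$ and $1\le p<\infty$. Suppose $\Pi$ is of weak type $(p,p)$ with respect to $\omega^\theta$ for every $\omega\in\mathrm B_1(\Omega)$. Then $\Omega$ is a John domain.*

*Proof.* Identify weights on $\Omega$ with weights on $\mathbb D$ through $\psi$. The characteristic $[\omega]=[\omega]_{\mathrm B_1(\Omega)}$ is then computed with $\nu$-averages over boxes. Since $\Omega$ is bounded, it suffices to prove $\nu(Q_I)\lesssim\delta_I^2$ for $|I|\le1/100$.

Let $I_-$ and $I_+$ be the two arcs of length $|I|$ adjacent to $I$. Put $\Delta_\pm=D(a_{I_\pm},c_0|I|)$, where $c_0$ is a small absolute constant. The radial projection of $\Delta_\pm$ lies in $I_\pm$. Let $\xi_1,\xi_2\in I_-$ be the endpoints of the projection of $\Delta_-$. For small $c_0$:

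1. If $a$ lies in one of the two discs, then $\arg(1-a\bar b)^2$ varies by at most $1$ as $b$ ranges over the other.
2. If $Q_J$ meets $\Delta_-$, then $|J|\ge|I|/2$, and so $J$ contains $\xi_1$ or $\xi_2$.

Put $\Phi_I(\omega)=\langle\log\omega\rangle_{\Delta_-}-\langle\log\omega\rangle_{\Delta_+}$.

*Step 1: for each $C_0$, $|\Phi_I(\omega)|$ is bounded uniformly over $I$ and over $[\omega]\le C_0$.* First fix $\omega$ and put $\sigma=\omega^\theta$, which is bounded below. Test $\Pi$ on
$$f=\sigma^{-1/p}\,1_{\psi(\Delta_+)}\,\varphi'/|\varphi'|.$$
By property 1, $|\Pi f|\gtrsim\langle\sigma^{-1/p}\rangle_{\Delta_+}$ on $\psi(\Delta_-)$. The weak-type bound gives
$$\langle\sigma^{-1/p}\rangle_{\Delta_+}^p\langle\sigma\rangle_{\Delta_-}\le C_\omega .$$
The same holds with the discs interchanged. By Jensen's inequality, $\sup_I|\Phi_I(\omega)|<\infty$.

Now take any sequence with $[\omega_k]\le C_0$, normalized by $\operatorname{ess\,inf}\omega_k=1$. Since $\int\omega_k\,d\nu\le C_0|\Omega|$, each map $c\mapsto\sum_kc_k\Phi_I(\omega_k)$ is a bounded functional on $\ell^1$. If $c_k\ge0$ and $\sum c_k=1$, Hölder's inequality and monotone convergence give $[\prod_k\omega_k^{c_k}]\le C_0$. By the previous paragraph and linearity, these functionals are pointwise bounded as $I$ varies. The Banach–Steinhaus theorem gives $\sup_{I,k}|\Phi_I(\omega_k)|<\infty$. As the sequence was arbitrary, Step 1 follows.

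*Step 2: a test weight.* For intersecting arcs $J$ and $J'$,
$$\nu(Q_{J\cup J'})\lesssim\nu(Q_J)+\nu(Q_{J'}),\tag{5.1}$$
as in [GW, Lemma 4.1]. To see this, suppose $|J'|\le|J|$. The points $\tau\xi\in Q_{J\cup J'}$ with $1-\tau\ge|J|$ contribute $O(\delta_J^2)$. The other points outside $Q_J\cup Q_{J'}$ have $\xi\in J'$ and $|J'|\le1-\tau<|J|$. For each such $\tau$, Koebe's theorem bounds the integral of $v(\tau\xi)$ over $J'$ by a constant times its integral over a subarc of $J$ of length $1-\tau$ meeting $J'$. This proves (5.1).

Define
$$\Theta(b)=\inf\{\nu(Q_J):b\in Q_J,\ J\cap\{\xi_1,\xi_2\}\ne\emptyset\}.$$
A finite union of arcs through a common point is the union of two of them. So (5.1), applied to finite covers of compact subsets, gives $\nu\{\Theta<\lambda\}\lesssim\lambda$. It also gives $\sup_Q\Theta\lesssim\inf_Q\Theta+\nu(Q)$ for every box $Q$. Hence
$$\frac1{\nu(Q)}\int_Q\Theta^{-1/2}\,d\nu\lesssim\min\Big(\nu(Q)^{-1/2},\ (\inf_Q\Theta)^{-1/2}\Big)\lesssim\inf_Q\Theta^{-1/2}.$$
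Put
$$\omega=\Theta^{-1/2}+\nu(\Delta_-)^{-1/2}1_{\Delta_-}.$$
If $Q$ meets $\Delta_-$, the $\nu$-average of the second term over $Q$ is at most $\nu(Q)^{-1/2}$. By property 2, this is at most $\inf_Q\Theta^{-1/2}$. Thus $[\omega]$ is bounded by an absolute constant.

On $\Delta_-$ we have $\omega\gtrsim\delta_I^{-1}$. For $b\in\Delta_+$, every arc $J$ in the definition of $\Theta(b)$ meets both $I_-$ and $I_+$. So either $J\supset I$, or $|J|\ge1/2$ and $\nu(Q_J)\gtrsim\delta(\psi(0))^2$. In both cases $\nu(Q_J)\ge c_\psi\nu(Q_I)$. Hence $\omega\lesssim\nu(Q_I)^{-1/2}$ on $\Delta_+$. Step 1 now gives $\nu(Q_I)\lesssim\delta_I^2$. ∎

*Proof of Theorem 2.* The implications (A)⇒(B) and (A₁)⇒(B₁) are Theorems 5 and 4 of [GW], stated in the introduction.

If $\omega\in\mathrm B_1(\Omega)$, then $\omega^{1/s}\in\mathrm B_{p,r}(\Omega)$. So by Lemma 6, each of (B) and (B₁) implies that $\Omega$ is a John domain. Taking $\sigma=1$ and using Theorem 1 or Theorem 3 gives (C) or (C₁), respectively.

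Finally, suppose $\Omega$ is a John domain satisfying $(K_q)$, where $2<q\le\infty$. Lemma 5 gives $\langle v\rangle_{Q_I}\lesssim v(a_I)$. For $a\in Q_I$ we have $|1-a\bar a_I|\approx|I|$, and so
$$F_{\psi(a_I)}(\psi(a))\approx(v(a_I)/v(a))^{1/2}.$$
For $q=\infty$ this gives $v\gtrsim v(a_I)$ on $Q_I$, which proves (A₁). For $q<\infty$, a change of variables in $(K_q)$ gives
$$\langle v^{1-q/2}\rangle_{Q_I}\lesssim v(a_I)^{1-q/2},$$
so $v\in\mathrm B_{q/(q-2)}(\mathbb D)$. As $q\uparrow r'$, the index $q/(q-2)$ decreases to $r/(2-r)$. This proves (A). ∎

## 6. Proof of Theorem 4(ii)

The analogous sharpness result for the Hilbert transform is due to Lerner, Nazarov and Ombrosi [LNO]; see [X] for the Szegő projection on spheres. Our weight is self-similar, like that of Reguera and Thiele [RT]. The proof uses the fact that the half-plane kernel $-1/(\pi(z-\bar w)^2)$ has a fixed sign on the real axis.

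**The weight.** Let $h_k(z)=2^{-k}(1+z/8)$ for $1\le k\le m$. For a word $\alpha=(\alpha_1,\dots,\alpha_j)$ of length $|\alpha|=j\ge0$, put
$$D_\alpha=h_{\alpha_1}\circ\dots\circ h_{\alpha_j}(\mathbb D)=D(c_\alpha,R_\alpha),\qquad c_\alpha\in\mathbb R .$$
The doubled discs $2D_1,\dots,2D_m$ are disjoint subsets of $\mathbb D\setminus\{0\}$. Put $\beta=\sum_kR_k^2\in[1/256,1/192]$. The probabilities $P_k=R_k^2/\beta$ satisfy $3\cdot4^{-k}\le P_k\le4\cdot4^{-k}$.

Let $O_0=\mathbb C$, let $O_j=\bigcup_{|\alpha|=j}D_\alpha$ for $1\le j\le n$, and let $O_j=\emptyset$ for $j>n$. Define
$$\sigma=\beta^{-j}\ \text{ on }O_j\setminus O_{j+1}\quad(0\le j<n),\qquad\sigma=n\beta^{-n}\ \text{ on }O_n .$$
Summing over generations gives $\sigma(D_\gamma)\le2n\beta^{-|\gamma|}|D_\gamma|$ for $1\le|\gamma|\le n$.

Given a disc $B$, let $j$ be the largest index with $B\subset O_j$. Then $\sigma\ge\beta^{-j}$ on $B$, and $\sigma\le n\beta^{-j-1}$ on $B\setminus O_{j+2}$. Suppose a disc $D_\gamma$ of $O_{j+2}$ meets $B$. Its parent contains $2D_\gamma$ but does not contain $B$. So $\operatorname{diam}B\ge R_\gamma$, and $D_\gamma\subset5B$. Summing over these disjoint discs gives $\sigma(B)\lesssim n\beta^{-j}|B|$. Hence $[\sigma]_{\mathrm A_1(\mathbb C)}\lesssim n$.

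**The half-plane.** Put
$$g(z)=\sum_{|\gamma|<n}\frac{R_\gamma^2}{(z-c_\gamma)^2}.$$
Let $z\in D_\alpha$ with $|\alpha|=n$. No centre $c_\gamma$ in this sum lies in $2D_\alpha$. So $z-c_\gamma$ makes an angle at most $\pi/6$ with the real axis, and
$$\operatorname{Re}(z-c_\gamma)^{-2}\ge\tfrac12|z-c_\gamma|^{-2}.$$
For the ancestor $\gamma=(\alpha_1,\dots,\alpha_{j-1})$ we have $|z-c_\gamma|\le\frac98 2^{-\alpha_j}R_\gamma$. Keeping only the ancestors gives
$$|g(z)|\ge\frac13\sum_{j=1}^n4^{\alpha_j}.$$

Give each word of length $n$ the probability $\beta^{-n}R_\alpha^2=\prod_jP_{\alpha_j}$. The letters are then independent, with $\mathbb E\,4^{\alpha_j}\ge3m$ and $\mathbb E\,16^{\alpha_j}\le6\cdot4^m=6n$. So $\sum_j4^{\alpha_j}$ has mean at least $3mn$ and variance at most $6n^2$. By Chebyshev's inequality, it exceeds $mn$ with probability at least $1/2$.

Let $E$ be the union of the closed discs $\overline D(c_\alpha+iR_\alpha/2,R_\alpha/4)$ over the words for which this happens. Then $E$ is a compact subset of the upper half-plane $\mathbb H$, and
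$$\sigma(E)\ge\pi n/32,\qquad|g|\ge mn/3\ \text{ on }E .$$

Let $f$ spread mass $R_\gamma^2$ uniformly over $D(c_\gamma+2i\varepsilon,\varepsilon)$, for each $|\gamma|<n$. Since $\sigma=\beta^{-|\gamma|}$ near $c_\gamma$, we have $\|f\|_{L^1(\sigma)}=n$ for small $\varepsilon$. As $\varepsilon\to0$, $\Pi_{\mathbb H}f\to-g/\pi$ uniformly on $E$. Fix $\varepsilon$ so small that $|\Pi_{\mathbb H}f|>mn/10$ on $E$. Then
$$\frac{\|\Pi_{\mathbb H}f\|_{L^{1,\infty}(\sigma)}}{\|f\|_{L^1(\sigma)}}\ge\frac{\pi}{320}\,mn\approx n\log n.\tag{6.1}$$

**General domains.** If $(K_\infty)$ fails, take $\sigma=1$ and use Theorem 3. Otherwise $(K_\infty)$ at $w=\psi(0)$ shows that $1/\psi'$ is bounded. By the theorems of Fatou and Riesz, it has a nonzero nontangential limit at some boundary point. Composing with a Möbius map gives a conformal map $\Psi:\mathbb H\to\Omega$ whose derivative has a finite nontangential limit $\kappa\ne0$ at $0$.

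As $\tau\downarrow0$, the maps
$$\Psi_\tau(z)=i+\frac{\Psi(\tau z)-\Psi(\tau i)}{\kappa\tau}$$
converge to the identity locally uniformly on $\mathbb H$. So the domains $\Psi_\tau(\mathbb H)$ eventually contain $E\cup\operatorname{supp}f$, and their Bergman kernels converge to that of $\mathbb H$ uniformly on $E\times\operatorname{supp}f$. Hence (6.1) holds on $\Psi_\tau(\mathbb H)$ for small $\tau$. This domain is similar to $\Omega$, and similarities preserve both the $\mathrm A_1$ characteristic and the weighted operator norm. ∎
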